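\documentclass[twoside, 12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\spn}{span}

\title{Separation with dense families of sets: tight bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Search theory, separation, Brace--Daykin theorem, cross-free
families}
\subjclass[2020]{05D05, 90B40}

\begin{document}
\begin{abstract}
Let $\F$ be a family of $\alpha2^n$ subsets of an $n$-element set. It is shown
that $\log n+\log\frac1\alpha+O(1)$ members of $\F$ suffice to separate every
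pair of elements that $\F$ separates. L\'angi, Nasz\'odi, Pach, Tardos and
T\'oth proved the bound $\log n+O(\log\frac1\alpha\log\log\frac1\alpha)$ and
left open whether the factor $\log\log\frac1\alpha$ is necessary. For
simultaneous separation in any number of sets of size at most $n$, the largest
number of members that may be needed is shown to be
$\log\frac1\alpha+\log(n+\log\frac1\alpha)$, up to an additive constant
independent of $n$ and $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ \emph{separates} the elements $x$ and $y$ if exactly one of them
belongs to $A$. A family $\F$ of subsets of a finite set $X$ separates $x$ and
$y$ if one of its members does, and it \emph{separates $X$} if this holds for
all $x\ne y$ in $X$. The \emph{density} of $\F$ is $|\F|/2^{|X|}$. Throughout,
$\log$ is the binary logarithm.

In the language of search theory, one of $n$ components of a machine is faulty,
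and a member of $\F$ is a test which reports whether the fault lies in that
set. The tests have to be chosen in advance. If every subset is available as a
test, then $\lceil\log n\rceil$ tests locate the fault. How many more are
needed if only an $\alpha$ fraction of the subsets are available?

This question was raised by L\'angi, Nasz\'odi, Pach, Tardos and T\'oth
\cite{LNPTT}. They proved that $\lceil\log n\rceil+1$ tests suffice when
$\alpha>1/2$. For smaller $\alpha$ the family need not separate $X$, and the
aim is to separate the same pairs as the whole family. They showed that this
can be done with
\begin{equation}\label{eq:old}
\log n+O\left(\log\frac1\alpha\log\log\frac1\alpha\right)
\end{equation}
members. They also observed that an extra term $\log\frac1\alpha$ is sometimes
unavoidable, and left open whether the factor $\log\log\frac1\alpha$ is needed.
To our knowledge, \eqref{eq:old} has remained the best bound. Our first theorem
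removes this factor and determines the answer up to an additive constant.

\begin{thm}\label{thm:one}
There is an absolute constant $C$ such that if $|X|=n\ge2$ and
$\F\subseteq2^X$ has density $\alpha>0$, then some subfamily of at most
\[
\log n+\log\frac1\alpha+C
\]
members separates every pair separated by $\F$.

Conversely, for every $n\ge2$ and $0<\alpha\le1$ there is a family of density
at least $\alpha$ that separates $X$, all of whose separating subfamilies have
at least $\min\{n,\log n+\log\frac1\alpha\}-3$ members.
\end{thm}

The minimum in the second statement is necessary, since $n-1$ members always
suffice.

The bound \eqref{eq:old} was proved in \cite{LNPTT} in the more general setting
of simultaneous separation.

\begin{defn}
Let $P$ be a partition of $X$ and let $\F\subseteq2^X$. We write $s(\F,P)$ for
the size of a smallest subfamily of $\F$ that separates every pair which lies
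in one part of $P$ and is separated by $\F$.
\end{defn}

Here a new term appears when the parts are small compared with
$\log\frac1\alpha$. The following is our main result. The number of parts is
not restricted.

\begin{thm}\label{thm:many}
There is an absolute constant $C$ such that if all parts of $P$ have size at
most $n$, where $n\ge2$, and $\F\subseteq2^X$ has density $\alpha>0$, then
\[
s(\F,P)\le\log\frac1\alpha+\log\left(n+\log\frac1\alpha\right)+C.
\]

This is tight up to the value of $C$: for every $n\ge2$ and $0<\alpha\le1$
there are a set $X$, a partition $P$ of $X$ into parts of size at most $n$, and
a family $\F$ of density at least $\alpha$ with
$s(\F,P)\ge\log\frac1\alpha+\log(n+\log\frac1\alpha)-2$.
\end{thm}

We do not optimize $C$. For $\alpha>1/2$ the exact bound
$\lceil\log n\rceil+1$ of \cite{LNPTT} is, of course, better.

It is also natural to fix the number of sets and ask for the density. Let
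$\delta(n,m)$ be the supremum of the densities of the families $\F$ with
$s(\F,P)\ge m$ for some partition $P$ into parts of size at most $n$. For
$n=2$, separating the pairs is a covering problem, and a theorem of Brace and
Daykin \cite{BD71} gives $\delta(2,m)=(m+1)/2^m$ for $m\ge3$. (See \cite{FK24}
for extensions of that theorem in another direction.) We determine
$\delta(n,m)$ asymptotically whenever $n=o(m)$. Put
\[
a_n=2-\frac1{n-1}.
\]

\begin{thm}\label{thm:delta}
There is an absolute constant $C$ such that, for all $n,m\ge2$,
\[
a_nm-2n\;\le\;2^m\delta(n,m)\;\le\;a_nm+C(n+\log^{12}m).
\]
\end{thm}

In Section~\ref{sec:upper} we deduce the upper bounds in all three theorems
from two propositions, which are proved in Sections~\ref{sec:crude}
and~\ref{sec:rec}. The lower bounds are proved in Section~\ref{sec:lower}.
Section~\ref{sec:venn} records a consequence for Venn diagrams.

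\section{Proofs of the upper bounds}\label{sec:upper}

We begin with some notation and an outline. For a partition $P$ of $X$, let
$|P|$ be the number of its parts, and call $d(P)=|X|-|P|$ its \emph{defect}.
For $\G\subseteq2^X$, let $P[\G]$ be the refinement of $P$ in which two
elements of a part stay together exactly when $\G$ does not separate them. A
set \emph{splits} a part if it separates two of its elements. We regard $2^X$
as a vector space over $\mathbb F_2$, with symmetric difference written as $+$.
The sets that split no part of $P$ form a subspace $B(P)$ of dimension $|P|$.

Instead of $s(\F,P)$ we estimate
\[
\cost(\F,P)=\min_{\G\subseteq\F}\bigl(|\G|+d(P[\G])\bigr).
\]
We have
\begin{equation}\label{eq:scost}
s(\F,P)\le\cost(\F,P).
\end{equation}
Indeed, starting from an optimal $\G$, add members of $\F$ as long as they
split some part of the current partition. Each of them lowers the defect.

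The advantage of the cost is that it behaves well under restriction. If
$\HH\subseteq\F$ and $Y\subseteq X$, then
\begin{equation}\label{eq:restrict}
\cost(\F,P)\le\cost(\HH|_Y,P|_Y)+|X\setminus Y|,
\end{equation}
where $\HH|_Y=\{A\cap Y: A\in\HH\}$ and $P|_Y$ is the partition induced on $Y$.
To see this, lift an optimal subfamily of $\HH|_Y$ to a subfamily $\G$ of $\HH$
of the same size, and note that $P[\G]$ has at least as many parts as its
restriction to $Y$.

The first proposition already improves \eqref{eq:old} to
$\log n+(1+o(1))\log\frac1\alpha$ as $\alpha\to0$.

\begin{prop}\label{prop:crude}
There is an absolute constant $C_1\ge1$ with the following property. Let
$L\ge2$, let the parts of $P$ have size at most $n$, and let $\F$ have density
$\alpha\ge2^{-L}$. Then there is $\G\subseteq\F$ with
\[
|\G|\le\log n+C_1\log^3L\qquad\text{and}\qquad d(P[\G])\le\log\frac1\alpha .
\]
\end{prop}

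For $n\ge2$ and real $L\ge0$, let $\kappa(n,L)$ be the smallest number
$\kappa\ge n$ such that
\[
\alpha\,2^{\cost(\F,P)}\le\kappa
\]
whenever the parts of $P$ have size at most $n$ and $\F$ has density
$\alpha\ge2^{-L}$. This function is nondecreasing in $L$, and
Proposition~\ref{prop:crude} gives $\kappa(n,L)\le n2^{C_1\log^3L}$ for
$L\ge2$. The second proposition is a recursion for it.

\begin{prop}\label{prop:rec}
There is an absolute constant $C_2$ such that, for $n\ge2$ and $L\ge2$,
\[
\kappa(n,L)\le a_nL+1+\frac{3n}L+\kappa\bigl(n,C_2\log^{12}L\bigr).
\]
\end{prop}

The idea behind the recursion is the following. If the cost of $\F$ is large,
then Proposition~\ref{prop:crude} leads to a refinement $R$ of $P$ on which
$\F$ is cross-free. Then $\F$ meets only $O(L)$ cosets of $B(R)$. The cosets in
which $\F$ is sparse account for the first three terms of the recursion. The
other cosets span a space of small dimension modulo $B(R)$. Otherwise we could
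choose sets from them that do two jobs at once: each splits a new part of $R$,
and together they separate most of the parts of $R$ from one another. This
would make the cost too small. The members of $\F$ in these remaining cosets
can therefore be regarded as a much denser family on a smaller ground set.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:one},
\ref{thm:many} and \ref{thm:delta}]
Fix $L_0\ge2$ such that $C_2\log^{12}L\le L/2$ for all $L\ge L_0$. For such
$L$, Proposition~\ref{prop:rec} gives
$\kappa(n,L)\le3L+3n/L+\kappa(n,L/2)$. Iterating until the argument drops below
$L_0$, and summing two geometric series, we obtain
\begin{equation}\label{eq:kappa}
\kappa(n,L)\le6L+3n+\kappa(n,L_0)\le C_3(n+L)\qquad\text{for all }L\ge0,
\end{equation}
with an absolute constant $C_3$. Taking $L=\log\frac1\alpha$ and using
\eqref{eq:scost}, we get the upper bound in Theorem~\ref{thm:many}. If $|X|=n$,
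then $\log\frac1\alpha\le n$, so the upper bound in Theorem~\ref{thm:one}
follows as well.

For Theorem~\ref{thm:delta}, let $s(\F,P)\ge m$. We may assume that the density
$\alpha$ of $\F$ is at least $2^{-m}$. Then Proposition~\ref{prop:rec} and
\eqref{eq:kappa} give
\[
\alpha2^m\le\kappa(n,m)\le a_nm+1+\frac{3n}m+C_3(n+C_2\log^{12}m).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:crude}}\label{sec:crude}

We select the sets in three stages, with one lemma for each. The first lemma is
essentially the first phase of the proof of \eqref{eq:old} in \cite{LNPTT},
which builds on an argument attributed there to A.~M\'esz\'aros. We include the
short proof.

\begin{lemma}\label{lem:linear}
Let the parts of $P$ have size at most $n$, let $b$ be an integer with
$0\le b<\lceil\log n\rceil$, and let $\F$ have density at least $2^{-b}$. Then
there is $\G\subseteq\F$ with $|\G|\le\lceil\log n\rceil-b+1$ such that the
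parts of $P[\G]$ have size at most $2^b$.
\end{lemma}

\begin{proof}
Put $r=\lceil\log n\rceil$, and take $f:X\to\mathbb F_2^r$ injective on each
part. For $u\in\mathbb F_2^r$ let $O_u=\{x:\langle u,f(x)\rangle=1\}$. By
averaging over $A\subseteq X$, there is an $A$ such that $A+O_u\in\F$ for at
least $2^{r-b}$ vectors $u$. Among these vectors we can find affinely
independent $u_0,\ldots,u_{r-b}$. Let $\G$ consist of the sets $A+O_{u_i}$. If
$\G$ does not separate $x$ and $y$, then $f(x)+f(y)$ is orthogonal to the $r-b$
linearly independent vectors $u_i+u_0$, $i\ge1$. So $f$ maps each part of
$P[\G]$ injectively into a coset of a $b$-dimensional subspace.
\end{proof}

The second lemma makes the defect independent of $|X|$. Its proof couples
random sets one element at a time and applies the chain rule for entropy. This
method comes from the work of Marton \cite{Mar96} and Dembo \cite{Dem97} on
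concentration of measure. It will be important later that the sets may be taken
from different families.

\begin{lemma}\label{lem:coupling}
Let $b\ge0$ be an integer, let the parts of $P$ have size at most $2^b$, and
put $j=b+4$. If $\F_1,\ldots,\F_j\subseteq2^X$ have density at least
$2^{-\ell}$ each, then there are $A_i\in\F_i$ with
$d(P[\{A_1,\ldots,A_j\}])\le6j\ell$.
\end{lemma}

\begin{proof}
We first claim that if $S\subseteq\{-1,1\}^j$ and $|S|\le2^j/16$, then the
convex hull of $\{-1,1\}^j\setminus S$ contains every vector of Euclidean norm
at most $1/2$. Otherwise there is a unit vector $a$ such that
$\langle a,\sigma\rangle<1/2$ for all sign vectors $\sigma\notin S$. For a
uniformly random sign vector $\sigma$, the variable
$\xi=\langle a,\sigma\rangle$ is symmetric, with $\E\xi^2=1$ and
$\E\xi^4\le3$. The Paley--Zygmund inequality gives
\[
\Pe(\xi\ge1/2)=\frac12\,\Pe(\xi^2\ge1/4)\ge\frac12\cdot\frac{(3/4)^2}3
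=\frac3{32}>\frac1{16},
\]
a contradiction.

Write $X=\{x_1,\ldots,x_N\}$. We generate random vectors
$\sigma_1,\ldots,\sigma_N\in\{-1,1\}^j$ one after the other, and we put $x_t$
into $A_i$ if the $i$th coordinate of $\sigma_t$ is $1$. Suppose that
$\sigma_1,\ldots,\sigma_{t-1}$ have been generated. Consider the members of
$\F_i$ that agree with $A_i$ on $x_1,\ldots,x_{t-1}$. Let $(1+\beta_{t,i})/2$
be the proportion of them that contain $x_t$, and put
$\beta_t=(\beta_{t,1},\ldots,\beta_{t,j})$. Let $S_t$ be the set of the vectors
$\sigma_{t'}$ with $t'<t$ and $x_{t'}$ in the same part as $x_t$. Note that
$|S_t|<2^b=2^j/16$.

We draw $\sigma_t$ from a distribution on $\{-1,1\}^j$ with mean $\beta_t$. If
$\|\beta_t\|\le1/2$, the claim allows us to choose this distribution so that it
avoids $S_t$. Otherwise we use the product distribution.

Given the whole past, $x_t$ is put into $A_i$ with the same probability as for
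a uniformly random member of $\F_i$ with the same trace on
$x_1,\ldots,x_{t-1}$. By induction on $t$, the process is well defined and each
$A_i$ is uniformly distributed on $\F_i$. Let $h$ be the binary entropy
function. The chain rule and Pinsker's inequality
$1-h(\frac{1+\beta}2)\ge\frac{\beta^2}{2\ln2}$ give
\[
\ell\ge N-\log|\F_i|=\sum_t\E\left[1-h\left(\frac{1+\beta_{t,i}}2\right)\right]
\ge\frac1{2\ln2}\sum_t\E\beta_{t,i}^2 .
\]
The defect of $P[\{A_1,\ldots,A_j\}]$ is the number of $t$ with
$\sigma_t\in S_t$, and for each such $t$ we have $\|\beta_t\|>1/2$. Hence the
expected defect is at most
$4\sum_t\E\|\beta_t\|^2\le(8\ln2)j\ell\le6j\ell$.
\end{proof}

The third stage uses the Sauer--Shelah lemma \cite{Sau72,She72}: a family of
subsets of a $d$-element set that shatters no set of more than $v$ elements has
at most $\sum_{i\le v}\binom di\le(d+1)^v$ members. (A set $Z$ is
\emph{shattered} if all its subsets are traces of members of the family on
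$Z$.)

\begin{lemma}\label{lem:sauer}
Let $N\ge1$ be an integer with $d(P)\le N$, and put $w=\lceil\log(N+1)\rceil$.
If $\F$ has density at least $2^{-\ell}$, then there is $\G\subseteq\F$ with
$|\G|\le2w^3$ and $d(P[\G])\le\ell$.
\end{lemma}

\begin{proof}
We refine $P$ in rounds. Let $Q$ be the current partition, and assume that
$d=d(Q)>\ell$. Choose a root in each part of $Q$, and let $Y$ be the set of the
$d$ other elements. For $A\subseteq X$, let $A^*$ be the set of those $y\in Y$
that $A$ separates from the root of the part of $y$. The map $A\mapsto A^*$ is
linear and onto $2^Y$, so $\{A^*:A\in\F\}$ has at least $2^{d-\ell}$ members.
It therefore shatters a nonempty set $Z\subseteq Y$ with $|Z|\ge(d-\ell)/w$.

Label the elements of $Z$ by distinct nonzero vectors of $\{0,1\}^w$. Choose
$A_1,\ldots,A_w\in\F$ such that $A_i^*\cap Z$ consists of the elements whose
label has $i$th coordinate $1$. After refining $Q$ by these sets, the roots and
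the elements of $Z$ all lie in different parts. Thus the defect drops by at
least $|Z|$.

While $d-\ell$ is positive, each round replaces it by at most
$(1-1/w)(d-\ell)$, and also lowers it by at least $1$. Since $Ne^{-w}<1$, we
are done after at most $w^2+1$ rounds, with at most $w(w^2+1)\le2w^3$ sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
Let $b=\min\{\lceil\log n\rceil,\lceil L\rceil\}$. Using at most
$\lceil\log n\rceil-b+1$ sets we reduce the size of the parts to at most $2^b$;
either nothing needs to be done, or Lemma~\ref{lem:linear} applies. By
Lemma~\ref{lem:coupling} with all $\F_i=\F$, a further $b+4$ sets reduce the
defect to at most $6(L+5)L$. By Lemma~\ref{lem:sauer} with
$\ell=\log\frac1\alpha$, a further $O(\log^3L)$ sets reduce it to at most
$\log\frac1\alpha$.
\end{proof}

\section{Proof of Proposition~\ref{prop:rec}}\label{sec:rec}

\begin{defn}
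Two sets \emph{cross} in a part $T$ if they cut $T$ into four nonempty pieces.
A family $\F$ is \emph{thin} on a partition $R$ if no member of $\F$ splits two
parts of $R$, and no two members of $\F$ cross in a part of $R$.
\end{defn}

If $\F$ is not thin on $R$, then there is $\D\subseteq\F$ with one or two
members such that $|R[\D]|\ge|R|+|\D|+1$. The first statement of the next lemma
is the classical bound for cross-free families; cf.~\cite{EG77}.

\begin{lemma}\label{lem:thin}
Let $\F$ be thin on $R$, and let the parts of $R$ have size at most $n$, where
$n\ge2$.
\begin{enumerate}
\item[(a)] The family $\F$ meets at most $1+a_nd(R)$ cosets of $B(R)$.
\item[(b)] For every $\G\subseteq\F$, the family $\F$ is thin on $R[\G]$, and
$B(R[\G])=B(R)+\spn\G$. In particular, $|R[\G]|-|R|$ is the dimension of
$\spn\G$ modulo $B(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nonzero coset that meets $\F$ is determined by the part that its sets
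split and by the bipartition they induce on it. Fix a part of size $t\ge2$ and
a root in it, and represent each bipartition by the side that avoids the root.
Any two of these sides are nested or disjoint. They are nonempty subsets of a
$(t-1)$-element set, so their number is at most $2t-3\le a_n(t-1)$. Now sum
over the parts.

(b) By induction we may assume that $\G=\{A\}$, where $A$ splits a part $T$
into $T_1$ and $T_2$. As $A$ splits no other part, $A+T_1\in B(R)$, which gives
the formula for $B(R[\G])$. A member of $\F$ that splits both $T_1$ and $T_2$
would cross $A$ in $T$. Any other violation of thinness on $R[\G]$ is also a
violation on $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Let the parts of $P$ have size at most $n$, and let $\F$ have density
$\alpha\ge2^{-L}$. Write $\mu=\cost(\F,P)$. We have to bound $\alpha2^\mu$.
Since $\kappa(n,\cdot)\ge n$, we may assume that $\alpha2^\mu>n$, that is,
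\begin{equation}\label{eq:large}
\mu>\log n+\log\frac1\alpha .
\end{equation}

\medskip
\noindent\emph{Step 1: passing to a partition on which $\F$ is thin.}
Put $\Lambda=C_1\log^3L$, and start with the subfamily $\G$ given by
Proposition~\ref{prop:crude}. As long as $\F$ is not thin on $P[\G]$, we can
add one or two sets to $\G$ so that $|\G|+d(P[\G])$ drops by at least $1$. This
quantity starts at a value of at most $\log n+\Lambda+\log\frac1\alpha$, and it
is never less than $\mu$. By \eqref{eq:large}, there are fewer than $\Lambda$
steps. We end with a refinement $R$ of $P$ on which $\F$ is thin, and
\begin{equation}\label{eq:R}
d(R)\le L,\qquad \mu\le d(R)+\log n+3\Lambda .
\end{equation}

A \emph{fiber} is a nonempty intersection of $\F$ with a coset of $B(R)$. The
\emph{weight} of a fiber $\Phi$ is
\[
\omega(\Phi)=|\Phi|\,2^{\mu-|X|}=\frac{|\Phi|}{2^{|R|}}\,2^{\mu-d(R)} .
\]
The weights add up to $\alpha2^\mu$. Set
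\[
\theta=\max\{1,n/L^2\},\qquad \ell=\lceil3\Lambda+2\log L\rceil .
\]
Call a fiber \emph{heavy} if its weight exceeds $\theta$, and \emph{light}
otherwise. By Lemma~\ref{lem:thin}(a), the light fibers have total weight at
most
\begin{equation}\label{eq:light}
\theta(1+a_nL)\le a_nL+1+\frac{3n}L .
\end{equation}
We may thus assume that a heavy fiber exists. By \eqref{eq:R}, every heavy
fiber satisfies
\begin{equation}\label{eq:heavy}
\frac{|\Phi|}{2^{|R|}}>\frac{\theta}{n}\,2^{-3\Lambda}\ge2^{-\ell}.
\end{equation}

Let $\HH$ be the union of the heavy fibers, and let $g$ be the dimension of
$\spn\HH$ modulo $B(R)$. Put $j=\ell+4$ and $c_0=6j\ell+j+1$. In Steps 2--4 we
prove that
\begin{equation}\label{eq:g}
g\le j+1+2c_0+c_0(c_0+1).
\end{equation}
Suppose, for a contradiction, that $g$ is larger.

\medskip
\noindent\emph{Step 2: separating most parts of $R$ from one another.}
For $\G\subseteq\F$ put
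\[
c(\G)=|R[\G]|-|P[\G]| .
\]
This is nonnegative, since $R[\G]$ refines $P[\G]$. We construct
$\G\subseteq\F$ with
\begin{equation}\label{eq:inv}
|\G|+d(R[\G])\le d(R)+\log\theta,
\end{equation}
and with $|R[\G]|\le|R|+j+1$ and $c(\G)\le c_0$.

Let $Y_0$ consist of one element from each part of $R$. Taking traces on $Y_0$
maps each coset of $B(R)$ bijectively onto $2^{Y_0}$. By \eqref{eq:heavy}, the
traces of a heavy fiber form a family of density at least $2^{-\ell}$ on $Y_0$.

If $n\le2^\ell$, put $\G_1=\emptyset$. Otherwise apply Lemma~\ref{lem:linear}
with $b=\ell$ to $P|_{Y_0}$ and the traces of one heavy fiber, and let $\G_1$
consist of the corresponding members of this fiber. In that case
$|\G_1|\le\log n+2-\ell\le\log(n/L^2)$. So in both cases we have
$|\G_1|\le\log\theta$, and the parts of $P[\G_1]|_{Y_0}$ have size at most
$2^\ell$. As $\G_1$ lies in one fiber, Lemma~\ref{lem:thin}(b) gives
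$|R[\G_1]|\le|R|+1$.

Since $g\ge j+1$, there are $j$ heavy fibers that are linearly independent
modulo $B(R[\G_1])$. Apply Lemma~\ref{lem:coupling} to their traces on $Y_0$
and to the partition $P[\G_1]|_{Y_0}$. We get one set from each of these
fibers. Let $\G$ consist of these $j$ sets and the members of $\G_1$. Then
\[
|P[\G]|\ge|Y_0|-6j\ell=|R|-6j\ell .
\]
By Lemma~\ref{lem:thin}(b), $|R[\G]|=|R[\G_1]|+j$, so
$|R|+j\le|R[\G]|\le|R|+j+1$. As $|\G|=|\G_1|+j$, all three requirements follow.

\medskip
\noindent\emph{Step 3: local improvements.}
Call $\D\subseteq\F$ an \emph{improvement} of $\G$ if $|\D|\in\{1,2\}$,
\[
|R[\G\cup\D]|=|R[\G]|+|\D|\qquad\text{and}\qquad
|P[\G\cup\D]|\ge|P[\G]|+|\D|+1 .
\]
Adding an improvement to $\G$ preserves \eqref{eq:inv} and lowers $c(\G)$. So
after at most $c_0$ such additions we reach a family, still denoted by $\G$,
that has no improvement. Write
\[
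Q=P[\G],\qquad Q'=R[\G],\qquad c=|Q'|-|Q| .
\]
Then \eqref{eq:inv} holds, $c\le c_0$, and $|Q'|\le|R|+j+1+2c_0$. Hence
$\spn\HH$ has dimension greater than $c(c+1)$ modulo $B(Q')$. Each fiber lies
in a single coset of $B(Q')$, because $B(R)\subseteq B(Q')$. We can therefore
fix more than $c(c+1)$ heavy fibers that lie in distinct nonzero cosets of
$B(Q')$.

We claim that one of these fibers lies in a single coset of $B(Q)$. Assume not.
Let $\Phi$ be any one of them, and choose $A,A'\in\Phi$ with
$A+A'\notin B(Q)$. By Lemma~\ref{lem:thin}(b), $\F$ is thin on $Q'$. So $A$ and
$A'$ split exactly one part $T$ of $Q'$, the same part for both, and they
induce the same bipartition of $T$. Let $T^+$ be the part of $Q$ that contains
$T$. Neither $A$ nor $A'$ splits another part of $Q$, since otherwise $\{A\}$
or $\{A'\}$ would be an improvement. It follows that $A+A'$ splits $T^+$. But
$A+A'$ is a union of parts of $Q'$. So there is a part $T'\subset T^+$ of $Q'$,
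different from $T$, such that $A+A'$ contains exactly one of $T$ and $T'$. We
assign the ordered pair $(T,T')$ to $\Phi$.

For $z\in T'$ and $y\in T$, exactly one of $A$ and $A'$ separates $y$ from $z$.
Consequently, $\Phi$ has the following property.
\begin{itemize}
\item[($*$)] If $z\in T'$, and $S$ is either side of the bipartition of $T$
induced by $\Phi$, then some member of $\Phi$ separates $z$ from all elements
of $S$ and from no element of $T\setminus S$.
\end{itemize}

Suppose that the $i$th part of $Q$ consists of $e_i+1$ parts of $Q'$. Then
$\sum_ie_i=c$, so the number of possible pairs $(T,T')$ is
$\sum_ie_i(e_i+1)\le c(c+1)$. Thus two of our fibers, $\Phi_1$ and $\Phi_2$,
are assigned the same pair $(T,T')$. They lie in different cosets of $B(Q')$,
so they induce different nontrivial bipartitions of $T$. These bipartitions do
not cross, and hence they cut $T$ into exactly three nonempty pieces. Choose a
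side $S_i$ of the $i$th bipartition so that $S_1\cup S_2=T$. The three pieces
are then $S_1\cap S_2$, $S_1\setminus S_2$ and $S_2\setminus S_1$.

Fix $z\in T'$, and let $A_i\in\Phi_i$ be the set given by ($*$) for $S_i$. The
family $\D=\{A_1,A_2\}$ separates $z$ and the three pieces from one another, so
it cuts $T^+$ into four parts. On the other hand, $|Q'[\D]|=|Q'|+2$. Thus $\D$
is an improvement, a contradiction. The claim is proved.

\medskip
\noindent\emph{Step 4: one of the heavy fibers is light.}
Let $\Phi$ be a heavy fiber that lies in one coset of $B(Q)$. It then lies in
one coset of $B(Q)\cap B(R)$. Since $\G\subseteq B(Q)$,
Lemma~\ref{lem:thin}(b) shows that $B(Q)+B(R)=B(Q')$. Therefore
\[
\dim\bigl(B(Q)\cap B(R)\bigr)=|Q|+|R|-|Q'|=|R|-c,
\]
and $|\Phi|\le2^{|R|-c}$. The definition of the cost and \eqref{eq:inv} give
\[
\mu\le|\G|+d(Q)=|\G|+d(Q')+c\le d(R)+\log\theta+c .
\]
Hence $\omega(\Phi)\le2^{-c}\,2^{\mu-d(R)}\le\theta$, although $\Phi$ is heavy.
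This contradiction proves \eqref{eq:g}.

\medskip
\noindent\emph{Step 5: the total weight of the heavy fibers.}
We have $\ell=O(\log^3L)$ and, by \eqref{eq:g}, $g=O(\ell^4)$. So
$\ell+g\le C_2\log^{12}L$ for an absolute constant $C_2$. Let $Y$ consist of
one element from each part of $R[\HH]$. By Lemma~\ref{lem:thin}(b),
$|Y|=|R|+g$. The members of $\HH$ are unions of parts of $R[\HH]$, so they have
distinct traces on $Y$. By \eqref{eq:heavy}, the density of $\HH|_Y$ is
\[
\alpha'=\frac{|\HH|}{2^{|R|+g}}\ge2^{-\ell-g}.
\]
Using \eqref{eq:restrict}, we see that the total weight of the heavy fibers is
\[
|\HH|\,2^{\mu-|X|}\le\alpha'\,2^{\cost(\HH|_Y,P|_Y)}
\le\kappa\bigl(n,C_2\log^{12}L\bigr).
\]
Adding \eqref{eq:light} completes the proof of Proposition~\ref{prop:rec}.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

The constructions below are variants of two known ones: the extremal family in
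the Brace--Daykin theorem, and the example in \cite{LNPTT} showing that a term
$\log\frac1\alpha$ is needed.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:delta}]
Let $P$ have $k=\lfloor m/(n-1)\rfloor$ parts of size $n$, and one smaller part
whose size is chosen so that $d(P)=m$. Order each part linearly, and take all
singletons and all initial segments of the parts. Let $\F$ be the union of
$B(P)$ and the cosets of $B(P)$ that contain these sets. Then $\F$ is thin on
$P$ and separates every part. By Lemma~\ref{lem:thin}(b), each member lowers
the defect by at most $1$, so $s(\F,P)=m$.

A part of size $n$ contributes $2n-3$ distinct nonzero cosets, and each coset
has density $2^{-m}$. So the density of $\F$ is at least
\[
\frac{1+k(2n-3)}{2^m}\ge\frac{a_nm-2n}{2^m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:many}]
Put $L=\log\frac1\alpha$, and let $m\ge1$ be the largest integer with
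$(m+1)/2^m\ge\alpha$. The previous construction with parts of size at most $2$
has density $(m+1)/2^m$ and requires $m$ sets. By the maximality of $m$, we
have $m+1>L+\log(m+2)$. This gives $m+1>L$, and then $m>L+\log(L+1)-1$.

For a second example, let $P$ consist of $t=\lfloor L\rfloor$ pairs and one
more part of size $n$. Let $\F$ consist of all sets that split none of the $t$
pairs, together with one singleton from each pair. Its density is at least
$2^{-t}\ge\alpha$, and it separates every part. A subfamily that separates
every part must contain all $t$ singletons, and at least $\log n$ other sets
for the last part. So $s(\F,P)>L+\log n-1$.

The better of the two examples requires at least $L+\log(n+L)-2$ sets.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:one}]
Again put $L=\log\frac1\alpha$ and $t=\lfloor L\rfloor$. Suppose first that
$t+1\le n/2$. Fix $Y\subset X$ with $|Y|=t+1$, and let $\F$ consist of the sets
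that do not split $Y$ and the singletons of $Y$. Its density is at least
$2^{-t}\ge\alpha$, and it separates $X$. A separating subfamily contains at
least $t$ singletons of $Y$, and at least $\log(n/2)$ other sets to separate
$X\setminus Y$. So it has more than $L+\log n-2$ members.

Now suppose that $t+1>n/2$. Let $m\le n$ be the largest integer with
$(m+1)/2^m\ge\alpha$. Fix $Y\subseteq X$ with $|Y|=m$, and let
$\F=\{A\subseteq X:|A\cap Y|\le1\}$. This family has density $(m+1)/2^m$ and
separates $X$, and at least $m-1$ of its members are needed to separate $Y$. If
$m=n$, we are done. Otherwise $m+1>L+\log(m+2)$, so $m+2>L+1>n/2$, and hence
$m-1>L+\log n-3$.
\end{proof}

\section{A remark: Venn diagrams}\label{sec:venn}

If $P$ has a single part, then $|P[\G]|$ is the number of nonempty regions in
the Venn diagram of $\G$. Since we bounded the cost, and not only $s(\F,P)$, we
have also proved the following.

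\begin{prop}
There is an absolute constant $C$ such that, for $n\ge2$ and $r\ge1$, every
family of more than $Cn2^r$ subsets of an $n$-element set has, for some $j$, a
subfamily of $j$ sets whose Venn diagram has more than $j+r$ nonempty regions.
\end{prop}

Indeed, if there is no such subfamily, then $\cost(\F,\{X\})\ge n-r$, and
\eqref{eq:kappa} with $L=n$ gives $|\F|\le2C_3n2^r$. The case $r=1$ is the
linear bound on the size of a cross-free family. When $j$ is prescribed,
superlinear families can occur; see \cite{GLL19,KLLW19} for the case $j=3$.

\end{document}
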